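# A short proof of the global Strichartz estimates on nontrapping asymptotically conic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hassell and Zhang: the Schrödinger equation on a nontrapping asymptotically conic manifold satisfies all global-in-time Strichartz estimates, including the inhomogeneous double endpoint. The only parametrix is the classical short-time WKB approximation. A pseudoconformal change of variables shows that it already covers the infinite lifetime of an outgoing wave. The only global input is the weighted $L^2$ resolvent estimate.

## 1. Introduction

### 1.1 Statements

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge3$. Assume that outside a compact set
$$M=(r_0,\infty)\times Y,\qquad g=dr^2+r^2h_r ,$$
where $Y$ is a closed manifold and $h_r$ is a family of metrics on $Y$. Extend $r$ smoothly to $M$, with $1\le r\le r_0$ off this end. Let $\Delta\ge0$ be the Laplacian.

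The manifold is *asymptotically conic* if $h_r$ is a smooth family of metrics in the variable $1/r$, up to $1/r=0$. It is *nontrapping* if every geodesic tends to infinity in both directions. A pair $(q,\nu)\in[2,\infty]^2$ is *admissible* if $2/q+n/\nu=n/2$.

**Theorem 1** (Hassell–Zhang [HZ, Theorems 1.1 and 1.2]). *Let $M$ be asymptotically conic and nontrapping. Let $H=\Delta+V$, where $V=O(r^{-3})$ is real and smooth. Assume that $H$ has no eigenvalue $\le0$, and that $Hu=0$ has no nonzero solution tending to $0$ at infinity. If $i\partial_tu+Hu=F$ and $u(0)=u_0$, then for all admissible $(q,\nu)$ and $(\tilde q,\tilde\nu)$,*
$$\|u\|_{L^q(\mathbb R;L^\nu)}\lesssim\|u_0\|_{2}+\|F\|_{L^{\tilde q'}(\mathbb R;L^{\tilde\nu'})}.$$

Put
$$p=\tfrac{2n}{n-2},\qquad S=L^2(\mathbb R;L^p),\qquad S'=L^2(\mathbb R;L^{p'}),\qquad GF(t)=-i\int_{-\infty}^te^{-i(t-s)\Delta}F(s)\,ds .$$
We deduce Theorem 1 from the following result, in which $h_r$ need not converge.

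**Theorem 2.** *Assume:*

- **(G1)** *$h_r$ is uniformly positive, and each $(r\partial_r)^kh_r$, $k\ge0$, is bounded in $C^\infty(Y)$;*
- **(G2)** *$\partial_r(r^2h_r)\ge c\,r\,h_r$ for some $c>0$;*
- **(R)** *$\|r^{-1}(\Delta-\zeta)^{-1}r^{-1}\|_{2\to2}\lesssim\langle\operatorname{Re}\zeta\rangle^{-1/2}$ for $\zeta\in\mathbb C\setminus\mathbb R$.*

*Then $\|GF\|_S\lesssim\|F\|_{S'}$ for all $F\in S'\cap L^1L^2$.*

### 1.2 Previous proofs

Local-in-time estimates on these manifolds are due to Hassell, Tao and Wunsch [HTW] and to Mizutani [Mi]. Global estimates for asymptotically Euclidean metrics are due to Tataru [T] and to Marzuola, Metcalfe and Tataru [MMT]. I know of two proofs of global estimates for general asymptotically conic ends.

- Hassell and Zhang [HZ] use the description of the spectral measure as a Legendre distribution at low and high energy [GHS1, GHS2, HW]. They add a calculus of operator-valued spectral integrals and, for the double endpoint, the microlocal partition of [GH].
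- Bouclet and Mizutani [BM] allow long-range metrics and some trapping, with $V=0$. They develop a rescaled pseudodifferential calculus, Littlewood–Paley theory on $M$, Isozaki–Kitada parametrices at low and high energy, and propagation estimates. Their inhomogeneous estimates come from the Christ–Kiselev lemma, which excludes the double endpoint.

The extension to inverse-square potentials by Zhang and Zheng [ZZ] takes [HZ] as an input.

### 1.3 What is new

The proof below gives all of Theorem 1 without any of those constructions. At frequency one, short-time WKB and local smoothing give a Strichartz estimate on each annulus $r\sim R$, as in [ST, BGT]. The difficulty is the sum over $R$. The Morawetz inequality makes this sum converge for angular derivatives of the solution, so only waves moving almost radially remain. We treat them with two observations.

1. After a pseudoconformal change of variables, an outgoing wave starting at radius $R$ has frequency $\lesssim R$ and lives for a time $\lesssim1/R$. This is the short-time WKB regime.
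2. Its endpoint norm at radius $2^jR$ decays geometrically in $j$. This follows by interpolating the dispersive bound with the Morawetz inequality.

We also do the Littlewood–Paley decomposition in time, where it commutes with all spatial operators. Low and high energies are then treated together.

Theorem 2 gives the double endpoint for the nontrapping long-range metrics of [BM] as well. Their normal form satisfies (G1) and (G2), and (R) holds by [BR]. I have not found this case in the literature.

Several ingredients are borrowed. The pseudoconformal transformation is classical. Angular smoothing estimates are central in [HTW]. Testing against an outgoing parametrix follows [T, MMT], and the potential is removed by the method of [RS].

### 1.4 Results used

Besides textbook facts (interpolation, stationary phase, interior elliptic estimates), we use the following.

**(a) Resolvent bounds.** Estimate (R) holds on nontrapping asymptotically conic manifolds. It is stated in [BR] after Corollary 1.4. The low-energy part is [BR, Theorem 1.1], and for the other energies see also [VZ, RT]. If $V=O(r^{-3})$ is real, then $r^{-1}(H-\zeta)^{-1}r^{-1}$ is uniformly bounded for nonreal $\zeta$ with $\operatorname{Re}\zeta$ in a compact subset of $(0,\infty)$ [RT, Theorem 1.7]. These are $L^2$ statements, proved by commutator and ODE arguments.

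**(b) Keel–Tao [KT].** Suppose $\|U(t)\|_{2\to2}\lesssim1$ and $\|U(t)U(s)^*\|_{1\to\infty}\lesssim|t-s|^{-n/2}$. Then $\|U(t)f\|_S\lesssim\|f\|_2$ and $\|\int_{s<t}U(t)U(s)^*F(s)\,ds\|_S\lesssim\|F\|_{S'}$, and likewise with $s>t$.

**(c) Benedek–Calderón–Panzone [BCP].** Let $X$ be a Banach space. A Calderón–Zygmund convolution operator that is bounded on $L^q(\mathbb R;X)$ for one $q\in(1,\infty)$ is bounded for all such $q$.

### 1.5 Notation

A norm without subscript is the space-time $L^2$ norm, and $\langle\cdot,\cdot\rangle$ is its inner product. The norms $\|u\|_\Sigma$ and $\|u\|_{S(\Sigma)}$ are taken over $\mathbb R\times\Sigma$. We write $\nabla^\perp$ for the part of the gradient orthogonal to $\partial_r$, and
$$D=-i\partial,\qquad \tau=i\partial_t,\qquad P=\tau-\Delta .$$
The *spectrum* of $u$ is the support of its Fourier transform in time, normalized so that $e^{-it}$ has spectrum $\{1\}$. For $\beta\in C_c^\infty(\mathbb R)$, the operator $\beta(\tau)$ is convolution in time with an integrable function. The reflection $\mathcal Cu(t)=\overline{u(-t)}$ commutes with $P$ and preserves spectra, and $G^*=\mathcal CG\mathcal C$.

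The one-dimensional Hardy inequality along rays, with Poincaré's inequality on the compact part, gives $\|f/r\|_2\lesssim\|\nabla f\|_2$. Summing local Sobolev inequalities over dyadic annuli then gives
$$\|f\|_p\lesssim\|\nabla f\|_2.\tag{1}$$

Inserting $e^{-\eta(t-s)}$ in the definition of $G$ produces $(\tau+i\eta-\Delta)^{-1}$. So Plancherel's theorem, and Fatou's lemma as $\eta\downarrow0$, turn resolvent bounds between Hilbert spaces into $L^2_t$ bounds for $G$. We use this without further comment.

## 2. Reductions

### 2.1 Theorem 2 implies Theorem 1

Conditions (G1) and (G2) hold after enlarging $r_0$, and (R) holds by (a). We first show that
$$\sup_{\zeta\notin\mathbb R}\|r^{-1}(H-\zeta)^{-1}r^{-1}\|_{2\to2}<\infty.\tag{2}$$
For large $\operatorname{Re}\zeta$, use (R) and a Neumann series. By (a) and $H\ge0$, the bound can then fail only along a sequence $\zeta_k\to0$. In that case there are $u_k$ with $\|u_k/r\|_2=1$ and $\|r(H-\zeta_k)u_k\|_2\to0$. By (R),
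$$1\lesssim o(1)+\|r^{-2}u_k\|_2 .$$
By Rellich's theorem, a subsequence converges locally to some $u\ne0$ with $Hu=0$ and $u/r\in L^2$. Interior estimates on annuli give $|u|\lesssim r^{1-n/2}\to0$, contrary to hypothesis. This proves (2).

Define $G_H$ as $G$, with $H$ in place of $\Delta$. Duhamel's formula gives
$$G_H=G+GVG+GVG_HVG .$$
By (2), $\|r^{-1}G_HF\|\lesssim\|rF\|$. Also $V\in L^{n/2}$ and $rV\in L^n$. Theorem 2 and Hölder's inequality, applied on arbitrary bounded time intervals, show that $G_H:S'\to S$ is bounded.

The energy inequality $\|G_HF(t)\|_2^2\le2\|F\|_{S'}\|G_HF\|_S$ now bounds $G_H:S'\to L^\infty L^2$. By duality $\|e^{-itH}f\|_S\lesssim\|f\|_2$, and Minkowski's inequality bounds $G_H:L^1L^2\to S\cap L^\infty L^2$. Interpolation gives all admissible pairs. Reflection in time and complex conjugation give Theorem 1.

### 2.2 Reduction to one frequency

Let $J_k=[1-k\delta,1+k\delta]$, where $\delta\in(0,1/8]$ is fixed in Section 6.

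**Proposition 3.** *On $(M,\lambda^2g)$, uniformly in $\lambda>0$, we have $\|GF\|_S\lesssim\|F\|_{S'}$ for all $F\in S'\cap L^1L^2$ with spectrum in $J_1$.*

*Proof that Proposition 3 implies Theorem 2.* Choose a real smooth $\beta$ supported in $J_1$ such that the functions $\beta_k(\tau)=\beta((1+\delta)^{-k}|\tau|)$ satisfy $\sum_{k\in\mathbb Z}\beta_k^2=1$ for $\tau\neq0$.

The desired estimate is invariant under $(g,t)\mapsto(\lambda^2g,\lambda^2t)$. So Proposition 3 bounds the positive-frequency part of $G\beta_kF$. For $\tau\le0$, the operator $(\tau+i\eta-\Delta)^{-1}$ has norm at most $1$ from $\dot H^{-1}$ to $\dot H^1$, and (1) bounds the negative-frequency part. Hence $\|G\beta_kF\|_S\lesssim\|\beta_kF\|_{S'}$.

Finite sums $\sum\pm\beta_k(\tau)$ are Calderón–Zygmund operators with uniform bounds. They are bounded on $L^{p'}(\mathbb R;L^{p'})$ by Fubini's theorem, and hence on $S'$ by (c). As $p'\le2$, the inequalities of Minkowski and Khintchine give
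$$\sum_k\|\beta_kF\|_{S'}^2\lesssim\mathbb E\Big\|\sum_k\pm\beta_kF\Big\|_{S'}^2\lesssim\|F\|_{S'}^2 .$$
Therefore $\sum_k|\langle G\beta_kF,\beta_k\Phi\rangle|\lesssim\|F\|_{S'}\|\Phi\|_{S'}$. So the partial sums of $\sum\beta_k^2GF$ are $O(\|F\|_{S'})$ in $S$. They are also bounded in $L^\infty L^2$.

A weak limit of these sums differs from $GF$ by a bounded function with spectrum in $\{0\}$, that is, by a constant in time. The constant is zero, since the limit lies in $S$ and $GF(t)\to0$ as $t\to-\infty$. ∎

**From now on we replace $g$ by $\lambda^2g$ and $r$ by $\lambda r$.** Then (1) is unchanged, and (G1) and (G2) hold on $r>\lambda r_0$ with the same constants. Put
$$\rho=A\max(1,\lambda),\qquad B=\{r\le8\rho\},$$
where $A\ge100r_0$ is a large constant. Implicit constants are independent of $\lambda$ and of the radii $R$ and $\rho_1$ below.

The original radial function is at most $8\rho/\lambda$ on $B$, and $\lambda^2(\rho/\lambda)^2\langle\lambda\rangle^{-1}\sim\rho$. So (R) gives
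$$\|GF\|_B\lesssim\rho\|F\|\quad\text{if $F\in L^1L^2$ is supported in $B$ and has spectrum in }[\tfrac12,2].\tag{3}$$

## 3. Short times

The two lemmas in this section are standard; compare [BGT, ST]. We include proofs because we need uniformity and time-dependent coefficients.

Call a family of operators $L=-\partial_ia^{ij}\partial_j+b$ on $\mathbb R^n$ *uniform* if the coefficients are real, $(a^{ij})$ is symmetric and uniformly positive, and the coefficients and each of their derivatives are uniformly bounded.

**Lemma 4 (WKB).** *For each uniform family there is $\varepsilon\in(0,1]$ with the following property. Let $\chi\in C_c^\infty(\mathbb R^n)$, $\psi\in C_c^\infty(\{|\xi|<1\})$ and $N\ge1$. Let $L(s)$, $0\le s<s_0\le\varepsilon/N$, be a smooth path in the family. Then there are operators $W(s)$ with $W(0)=\chi\psi(D/N)$ such that $W(s)f$ is smooth and supported within distance $1/4$ of $\operatorname{supp}\chi$, and*
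$$\|W(s)\|_{1\to\infty}\lesssim s^{-n/2},\qquad\|(i\partial_s-L(s))W(s)\|_{q\to2}\lesssim1\quad(1\le q\le2).$$
*The constants depend only on the bounds of the family, on $\psi$, and on $\chi$ up to translation.*

*Proof.* Put $\sigma=Ns<\varepsilon$. For $|\xi|\le2$, solve
$$\partial_\sigma\varphi+a^{ij}\partial_i\varphi\,\partial_j\varphi=0,\qquad\varphi|_{\sigma=0}=z\cdot\xi$$
by characteristics. The Hamilton flow is the identity plus $O(\sigma)$, with all derivatives in $(z,\xi)$. So for small $\varepsilon$ the solution exists and equals $z\cdot\xi+O(\sigma)$ in the same sense. Substituting this in the equation gives
$$\varphi=z\cdot\xi-\Big(\int_0^\sigma a^{ij}\,d\sigma'\Big)\xi_i\xi_j+O(\sigma^2).\tag{4}$$

Let $T=\partial_\sigma+2a^{ij}\partial_i\varphi\,\partial_j+\partial_i(a^{ij}\partial_j\varphi)$. Solve $Tc_0=0$ with data $\chi(z)\psi(\xi)$, and $iTc_k=Lc_{k-1}$ with zero data for $1\le k\le n$. The $c_k$ have bounded $(z,\xi)$-derivatives and are supported within $O(\varepsilon)$ of $\operatorname{supp}\chi$. No $s$-derivative of the coefficients enters these bounds. Set
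$$W(s)f(z)=\Big(\frac N{2\pi}\Big)^n\int e^{iN\varphi}\sum_{k=0}^nN^{-k}c_k\;\hat f(N\xi)\,d\xi .$$

Applying $i\partial_s-L$ replaces the amplitude by $-N^{-n}Lc_n$. The result is supported in a set of bounded measure, and is pointwise
$$\lesssim\int_{|\xi|\le1}|\hat f(N\xi)|\,d\xi\lesssim\|f\|_q .$$
By (4), $\partial_\xi^2\varphi/\sigma$ is uniformly negative definite and has bounded derivatives. Stationary phase bounds the kernel of $W(s)$ by $CN^n(N\sigma)^{-n/2}=Cs^{-n/2}$. ∎

For $L$ in a uniform family and $R\ge1$, write $L_R=-\partial_ia^{ij}(x/R)\partial_j+R^{-2}b(x/R)$.

**Lemma 5.** *If $w\in L^2(\mathbb R^{1+n})$ has spectrum in $[\frac12,2]$ and $(\tau-L_R)w=f_1+f_2$, then*
$$\|w\|_S\lesssim R^{-1/2}\|w\|+\|f_1\|_{S'}+R^{1/2}\|f_2\|_{L^2H^{-1}}.$$

*Proof.* Apply Lemma 4, with $L$ independent of $s$, to a point mass $\delta_{z_0}$, taking $\chi=1$ on the unit ball about $z_0$. Since $\check\psi$ decays rapidly, Duhamel's formula gives
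$$e^{-isL}\psi(D/N)\delta_{z_0}=W(s)\delta_{z_0}+O_{L^2}(1).$$
Also $\|\psi(D/N)\|_{2\to\infty}\lesssim N^{n/2}\le s^{-n/2}$. Rescaling with $N\sim R$, we obtain for each fixed real $\psi\in C_c^\infty(\mathbb R^n)$ a constant $c>0$ such that
$$\|\psi(D)e^{-itL_R}\psi(D)\|_{1\to\infty}\lesssim|t|^{-n/2},\qquad|t|\le cR.\tag{5}$$

Take $\psi_0\in C_c^\infty$ equal to $1$ on a large ball. Put $w^\flat=\psi_0(D)w$ and $w^\sharp=w-w^\flat$. The kernel of $[a^{ij}(\cdot/R),\psi_0(D)]$ and its derivatives are $O(R^{-1})$, with rapid decay off the diagonal. Hence $\|[L_R,\psi_0(D)]\|_{2\to2}\lesssim R^{-1}$.

By elliptic regularity, $w\in L^2H^1$. If the ball is large enough, then $\|w^\sharp\|^2_{L^2H^1}\lesssim\langle(L_R-\tau)w^\sharp,w^\sharp\rangle$. Therefore
$$\|w^\sharp\|_S\lesssim\|w^\sharp\|_{L^2H^1}\lesssim\|f_1\|_{S'}+\|f_2\|_{L^2H^{-1}}+R^{-1}\|w\|.$$

Next, $(\tau-L_R)w^\flat=\psi_0(D)f_1+f_3$, where $\|f_3\|\lesssim\|f_2\|_{L^2H^{-1}}+R^{-1}\|w\|$. Choose $\psi=1$ on $\operatorname{supp}\psi_0$ and divide $\mathbb R$ into intervals $I$ of length $cR$. By (5), the Keel–Tao theorem applies to $1_I(t)\psi(D)e^{-itL_R}$. Duhamel's formula gives
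$$\|w^\flat\|_{L^2(I;L^p)}\lesssim\inf_{t\in I}\|w^\flat(t)\|_2+\|f_1\|_{L^2(I;L^{p'})}+R^{1/2}\|f_3\|_{L^2(I;L^2)} .$$
The infimum is at most $|I|^{-1/2}\|w^\flat\|_{L^2(I;L^2)}$. Square and sum over $I$. ∎

**Charts.** Cover $Y$ by finitely many coordinate balls $\{|y|<1\}$ whose coordinates extend to $\{|y|<4\}$. Write the volume form as $m^2\,dr\,dy$, so that $m\sim r^{(n-1)/2}$. Then
$$m\Delta m^{-1}=-\partial_r^2+r^{-2}Q(r),\qquad Q(r)=-\partial_{y_i}h_r^{ij}\partial_{y_j}+b_0(r,y).$$
By (G1), all derivatives of these coefficients with respect to $r\partial_r$ and $\partial_y$ are bounded on $|y|\le3$. For $\ell\ge\rho$ and $z=(z_1,y)$, put
$$L^\ell=-\partial_{z_1}^2+z_1^{-2}Q(\ell z_1)\qquad\text{near }\{\tfrac12\le z_1\le2,\ |y|\le2\}.\tag{6}$$
Extend $L^\ell$ to $\mathbb R^n$ by joining its coefficients to those of the flat Laplacian with a fixed cutoff. The $L^\ell$ form a uniform family with $a^{11}=1$ and $a^{1j}=0$ for $j\ge2$. From now on, $\varepsilon$ is the constant of Lemma 4 for this family.

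Where $r\sim R$, we use the coordinates $x=(x_1,x')=(r,Ry)$ and put $\tilde u=R^{-(n-1)/2}mu$. The map $u\mapsto\tilde u$ preserves $L^2$ norms, preserves $L^q$ norms up to constants, and turns $\Delta$ into $L_R:=(L^R)_R$. If $\chi$ is a cutoff at scale $R$, then
$$(\tau-L_R)(\chi\tilde u)=\chi\widetilde{Pu}+2\partial_i\big(a^{ij}(\partial_j\chi)\tilde u\big)-\big(\partial_i(a^{ij}\partial_j\chi)\big)\tilde u .\tag{7}$$
The last two terms are $O(R^{-1}\|u\|_{\operatorname{supp}\chi})$ in $L^2H^{-1}$.

Suppose $u$ has spectrum in $[\frac12,2]$ and $Pu=F_1+F_2$. Lemma 5, applied in a bounded number of charts, gives
$$\|u\|_{S(\Omega)}\lesssim R^{-1/2}\|u\|_{\Omega^*}+\|F_1\|_{S'}+R^{1/2}\|F_2\|\tag{8}$$
in each of the following cases:

- $R\ge2\rho$, $\Omega=\{R/2\le r\le4R\}$ and $\Omega^*=\{R/4\le r\le8R\}$;
- $\lambda\ge1$, $R=\rho$, $\Omega=\{r\le6\rho\}$ and $\Omega^*=B$.

In the second case, use fixed charts of the original manifold dilated by $\lambda=\rho/A$, with $\tilde u=|\det g|^{1/4}u$.

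## 4. The Morawetz inequality

Let $\rho_1\ge\rho$ and $\omega=\rho_1^{1/2}r^{-3/2}$. Call $u\in L^\infty L^2$ a *wave on $\{r\ge\rho_1\}$* if

- its spectrum lies in $[\frac12,2]$, and $\|u(t)\|_2\to0$ as $t\to-\infty$;
- $Pu=F_1+F_2$, with $F_1\in L^1H^1$ and $\omega^{-1/2}F_2\in L^2L^2$;
- $u$, $F_1$ and $F_2$ are supported in $\{r\ge\rho_1\}$.

Since $Pu$ has compact spectrum, $\|Pu(t)\|_2$ is bounded and tends to $0$ as $|t|\to\infty$. Also $u$ is smooth in $t$, with values in the domain of $\Delta$. Put
$$I(u)=\iint\Big(\omega|u|^2+\omega|\nabla u|^2+\frac{|\nabla^\perp u|^2}{r}\Big),\qquad\|u\|_Z^2=I(u)+\|u\|^2_{L^\infty L^2}.$$

**Lemma 6.** *If $A$ is large enough, every wave satisfies*
$$\|u\|_Z^2\lesssim\mathcal F:=\iint(|F_1|+|\nabla F_1|)\,|u|+\|\omega^{-1/2}F_2\|^2<\infty .$$

*Proof.* Choose $\mu(r)$ with $\mu'=2-(\rho_1/r)^{1/2}\in[1,2]$. The operator $X=\mu'\partial_r+\frac12\operatorname{div}(\mu'\partial_r)$ is skew-symmetric. By (G2) and (G1),
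$$\operatorname{Hess}\mu(\nabla v,\nabla\bar v)\gtrsim\omega|\partial_rv|^2+r^{-1}|\nabla^\perp v|^2,\qquad|\Delta^2\mu|+|\Delta\omega|\lesssim r^{-3}\le A^{-2}\omega .$$

Let $v=\theta(t/T)u$, where $\theta$ is a real Schwartz function with compact spectrum and $\theta(0)=1$. Integration by parts gives
$$-\operatorname{Re}\langle Pv,Xv\rangle=\iint\Big(\operatorname{Hess}\mu(\nabla v,\nabla\bar v)-\tfrac14(\Delta^2\mu)|v|^2\Big),$$
$$\langle\tau v,\omega v\rangle=\operatorname{Re}\langle Pv,\omega v\rangle+\iint\Big(\omega|\nabla v|^2+\tfrac12(\Delta\omega)|v|^2\Big).$$
For large $T$ the spectrum of $v$ lies in $[\frac14,3]$, so $\langle\tau v,\omega v\rangle\ge\frac14\iint\omega|v|^2$. Since $\omega\le1/r$ and $A$ is large, the two identities give
$$I(v)\lesssim|\langle Pv,Xv\rangle|+|\langle Pv,\omega v\rangle| .$$

Now $Pv=\theta F_1+\theta F_2+iT^{-1}\theta'u$. After moving $X$ onto $F_1$, the first two terms contribute $O(\mathcal F+\mathcal F^{1/2}I(v)^{1/2})$. The equation gives $\|u(t)\|_{H^1}\lesssim\|u\|_{L^\infty L^2}+\|Pu(t)\|_2$, so the third contributes $O(\|u\|_{L^\infty L^2}^2)+o(1)$ as $T\to\infty$. Hence
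$$I(u)\lesssim\mathcal F+\|u\|^2_{L^\infty L^2}.$$
Finally, the energy inequality gives $\|u\|^2_{L^\infty L^2}\le2\iint|Pu||u|\lesssim\mathcal F+\mathcal F^{1/2}I(u)^{1/2}$. ∎

## 5. Outgoing waves

Fix a real even function $\psi(\xi)=\psi_1(\xi_1)\psi_2(\xi')\in C_c^\infty(\{|\xi|<\varepsilon\})$, with both factors equal to $1$ near $0$. Assume $A\ge1/\varepsilon$. For $R\ge2\rho$, let
$$\chi=\beta(r/R)^2\,\eta(y),\qquad\phi=r^2/2R .$$
Here $\beta$ is as in Section 2.2, and $\eta$ belongs to a fixed partition of unity subordinate to the balls $\{|y|<1\}$.

Put
$$\ell=R+2t,\qquad s=\int_0^t\ell^{-2}\,dt'=\frac t{R\ell}.$$
As $t$ runs over $[0,\infty)$, $s$ runs over $[0,1/2R)$. The function $\ell^{-1/2}e^{ir^2/2\ell}$ is annihilated by $i\partial_t+\partial_r^2$, and the chain rule gives the exact identity
$$P\Big[m^{-1}\ell^{-1/2}e^{ir^2/2\ell}\,f(s,r/\ell,y)\Big]=m^{-1}\ell^{-5/2}e^{ir^2/2\ell}\,\big[(i\partial_s-L^\ell)f\big](s,r/\ell,y)\tag{9}$$
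for $f$ supported in the set in (6).

Apply Lemma 4 to the path $s\mapsto L^{\ell}$, with $N=\varepsilon R$ and $W(0)=\beta(z_1)^2\eta(y)\psi(D/R)$. Since $1/2R<\varepsilon/N$, the lemma covers all $t\ge0$. For $f$ on $\mathbb R^n$, put $f_R(z)=R^{n/2}f(Rz)$ and define
$$K(t)f=m^{-1}\ell^{-1/2}e^{ir^2/2\ell}\,[W(s)f_R](r/\ell,y),\qquad E(t)=(i\partial_t-\Delta)K(t).$$
Both $K(t)f$ and $E(t)f$ are supported in $\{\ell/2\le r\le2\ell\}$. By Lemma 4 and (9),
$$\|K(t)\|_{1\to\infty}\lesssim(\ell sR)^{-n/2}=t^{-n/2},\qquad\|E(t)\|_{q\to2}\lesssim\ell^{-2}\quad(1\le q\le2).\tag{10}$$
Moreover $\widetilde{K(0)f}=e^{i\phi}\chi\psi(D)f$. So $K(0):L^q\to W^{1,q}$ is uniformly bounded, and
$$K(0)^*u=\psi(D)\big(e^{-i\phi}\chi\tilde u\big).\tag{11}$$

Fix a real $\gamma\in C_c^\infty((\frac12,2))$ equal to $1$ on $[\frac34,\frac54]\supset J_2$. For $\Phi\in S'\cap L^1L^2$ on $\mathbb R^{1+n}$, put $\Phi'=\gamma(\tau)\Phi$ and
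$$\mathcal K\Phi(t)=\int_0^\infty K(t')\Phi'(t-t')\,dt',\qquad\mathcal E\Phi(t)=\int_0^\infty E(t')\Phi'(t-t')\,dt'.$$
By Duhamel's formula, $\mathcal K\Phi=G(iK(0)\Phi'+\mathcal E\Phi)$. Let $\rho\le\rho_1\le R/2$. By (10),
$$\|\omega^{-1/2}\mathcal E\Phi\|\lesssim\int_0^\infty\ell^{3/4-2}\,dt\;\|\Phi\|_{L^2L^q}\lesssim R^{-1/4}\|\Phi\|_{L^2L^q}\qquad(q=2,\ p').\tag{12}$$
So $\mathcal K\Phi$ is a wave on $\{r\ge\rho_1\}$.

**Lemma 7.** *Let $\Omega_j=\{2^jR\le r<2^{j+1}R\}$ for $j\ge-1$. Then*
$$\|\mathcal K\Phi\|_{S(\Omega_j)}\lesssim2^{-j(n-2)/4n}\,\|\Phi\|_{S'} .$$

*Proof.* Put $v=\mathcal K\Phi$ and $\rho_1=R/2$.

Let $j\ge2$. Only times $t'\gtrsim2^jR$ contribute on $\Omega_j$. Since $n\ge3$, (10) gives
$$\|v\|_{L^2L^\infty(\Omega_j)}\lesssim(2^jR)^{1-n/2}\|\Phi\|_{L^2L^1}.$$
Lemma 6, with $F_1=0$ and $F_2=Pv$, gives $\|\omega^{1/2}v\|\lesssim R^{1/2}\|\Phi\|$. Hence
$$\|v\|_{\Omega_j}\lesssim2^{-j/4}(2^jR)\|\Phi\|.$$
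Interpolate these two bounds with weights $2/n$ and $1-2/n$. The powers of $2^jR$ cancel, and the claim follows.

It remains to bound $d=\|v\|_{S(r\le4R)}$. Take $F_1=iK(0)\Phi'$ and $F_2=\mathcal E\Phi$. Then (8), (12) and Lemma 6 give
$$d\lesssim\|v\|_Z+\|\Phi\|_{S'}<\infty,\qquad\|v\|_Z^2\lesssim d\,\|\Phi\|_{S'}+\|\Phi\|_{S'}^2 .$$
So $d\lesssim\|\Phi\|_{S'}$. ∎

## 6. The estimate on the end

From now on $\rho_1=\rho$.

**Proposition 8.** *If $\delta$ is small and $A$ is large, every wave $u$ supported in $\{r\ge4\rho\}$ with spectrum in $J_2$ satisfies*
$$\|u\|_S\lesssim\mathcal N:=\|F_1\|_{S'}+\|\nabla F_1\|_{S'}+\|\omega^{-1/2}F_2\|.$$

*Proof.* By Lemma 6, $\|u\|_Z$ is finite and $\|u\|_Z^2\lesssim\mathcal N\|u\|_S+\mathcal N^2$. So it suffices to prove
$$\|u\|_S\lesssim\mathcal N':=\mathcal N+\|u\|_Z .$$

The cutoffs $\chi$ of Section 5, with $R\in(1+\delta)^{\mathbb Z}$ and $R\ge2\rho$, form a partition of unity on $\{r\ge4\rho\}$. Index them by $\alpha$, and put $\Sigma_\alpha=\operatorname{supp}\chi_\alpha$ and $w_\alpha=\chi_\alpha\tilde u\in L^2H^1$. The supports have bounded overlap and $p\ge2$, so $\|u\|_S^2\lesssim\sum\|w_\alpha\|_S^2$. Dropping the index when convenient, set
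$$d_\alpha=R^{-1/2}\|\nabla^\perp u\|_\Sigma+R^{-1}\|u\|_\Sigma+\|F_1\|_{S'(\Sigma)}+\|\nabla F_1\|_{S'(\Sigma)}+R^{1/2}\|F_2\|_\Sigma .$$
Since $r^{-2}\le\omega\le r^{-1}$ and $p'\le2$,
$$\sum_\alpha d_\alpha^2\lesssim\mathcal N'^2.\tag{13}$$

**Step 1: angular derivatives.** We claim that
$$\|(\tau-L_R)w\|_{L^2H^{-1}}+\|\nabla_{x'}w\|_S\lesssim d_\alpha.\tag{14}$$
The first term is bounded by (7). For the second, apply $\partial_k$ with $k\ge2$ to (7). This gives
$$(\tau-L_R)\partial_kw=\partial_k(\chi\tilde F_1)+\partial_k(\chi\tilde F_2)+f,$$
where $f$ consists of $[\partial_k,L_R]w$ and $\partial_k$ of the last two terms of (7). The coefficients $a^{1j}$ are constant, so
$$[\partial_k,L_R]w=-\sum_{i,j\ge2}\partial_i\big((\partial_ka^{ij})\partial_jw\big)+O(R^{-3})w .$$
Hence $\|f\|_{L^2H^{-1}}\lesssim R^{-1}\|\nabla^\perp u\|_\Sigma+R^{-2}\|u\|_\Sigma$. Lemma 5, applied to $\partial_kw$, proves (14).

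**Step 2: reduction to radial motion.** Let $e_1=(1,0,\dots,0)$. Choose a smooth $\gamma_1$ supported in $J_3$ and equal to $1$ on $J_2$. Then
$$w-\sum_\pm\psi(D\mp e_1)w=(1-\psi_2(D'))w+\kappa(\tau,D)(\tau-D_1^2)w,\tag{15}$$
where
$$\kappa(\tau,\xi)=\gamma_1(\tau)\,\psi_2(\xi')\,\frac{1-\psi_1(\xi_1-1)-\psi_1(\xi_1+1)}{\tau-\xi_1^2}.$$
Since $\psi_2(0)=1$, the first term on the right of (15) is $O(\|\nabla_{x'}w\|_S)$ in $S$.

If $\delta$ is small in terms of $\psi$, the numerator vanishes near the zeros of the denominator. So $\kappa$ is smooth, compactly supported in $(\tau,\xi')$, and $O(\langle\xi_1\rangle^{-2})$ with all its derivatives. Thus $\kappa(\tau,D)$ maps $L^2H^{-1}$ to $L^2H^1\subset S$, and $\kappa(\tau,D)\partial_i$ has an integrable kernel for $i\ge2$. Since
$$(\tau-D_1^2)w=(\tau-L_R)w+R^{-2}bw-\sum_{i,j\ge2}\partial_i(a^{ij}\partial_jw),$$
estimate (14) shows that (15) is $O(d_\alpha)$ in $S$.

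For $x$ in the support of $w$ and any $\xi\in\mathbb R^n$, we have $|\phi(x+\xi)-\phi(x)-\xi_1|\le\delta|\xi|+|\xi|^2/R$. Comparing kernels gives
$$\big\|\psi(D\mp e_1)w-e^{\pm i\phi}\psi(D)e^{\mp i\phi}w\big\|_S\le C_\psi(\delta+R^{-1})\|w\|_S .$$
Fix $\delta$ and $A$ so that this factor is at most $1/4$. Then
$$\|w_\alpha\|_S\lesssim d_\alpha+\sum_\pm\|\psi(D)e^{\mp i\phi}w_\alpha\|_S.\tag{16}$$

**Step 3: the radial terms.** By (11), the last two norms in (16) are $\|K_\alpha(0)^*u\|_S$ and $\|K_\alpha(0)^*\mathcal Cu\|_S$. We estimate them by duality.

Take finitely many $\Phi_\alpha\in S'\cap L^1L^2$ with $\sum\|\Phi_\alpha\|_{S'}^2\le1$, and put $v=\sum\mathcal K_\alpha\Phi_\alpha$. Each dyadic range of $R$ contains a bounded number of indices. So Lemma 7 and Young's inequality for sequences give
$$\sum_k\|v\|^2_{S(2^k\le r<2^{k+1})}\lesssim1 .$$
In particular $\|v\|_S\lesssim1$. By (12), $\|\omega^{-1/2}\sum\mathcal E_\alpha\Phi_\alpha\|\lesssim1$. Lemma 6 then gives
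$$\|v\|_Z^2\lesssim\sum_\alpha\|\Phi_\alpha\|_{S'}\|v\|_{S(\Sigma_\alpha)}+1\lesssim1 .$$

We have $Pv=i\sum K_\alpha(0)\Phi'_\alpha+\sum\mathcal E_\alpha\Phi_\alpha$ and $\gamma(\tau)u=u$. Integrating $\langle u,Pv\rangle$ by parts, we find
$$\Big|\sum_\alpha\langle K_\alpha(0)^*u,\Phi_\alpha\rangle\Big|\le|\langle Pu,v\rangle|+\Big|\Big\langle u,\sum_\alpha\mathcal E_\alpha\Phi_\alpha\Big\rangle\Big|+\|u\|_{L^\infty L^2}\|v\|_{L^\infty L^2}\lesssim\mathcal N' .$$
Therefore $\sum\|K_\alpha(0)^*u\|_S^2\lesssim\mathcal N'^2$.

This computation does not use the vanishing of $u$ at $t=-\infty$, because $v$ vanishes there. So it applies to $\mathcal Cu$ as well. With (13) and (16), we obtain $\|u\|_S\lesssim\mathcal N'$. ∎

## 7. Proof of Proposition 3

Let $F_1,F_2\in L^1L^2$ have spectrum in $J_2$, with $F_1\in S'$ and $F_2$ supported in $B$. We first show that $u=G(F_1+F_2)$ satisfies
$$\|u\|_S\lesssim\mathcal M:=\|F_1\|_{S'}+\rho^{1/2}\|F_2\|+\rho^{-1/2}\|u\|_B.\tag{17}$$
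We may assume that $\mathcal M$ is finite.

**Smoothing the source.** Let $\Psi=(1+\Delta)^{-1}F_1$. By (1), $\|\Psi\|_S+\|\Psi\|\lesssim\|F_1\|_{S'}$. Also
$$u+\Psi=G\big((1+\tau)\Psi+F_2\big).$$
The operator $(1+\Delta)^{-1}$ is a contraction on $L^{p'}$, being an average of the heat semigroup. Interior $W^{2,p'}$ estimates on unit balls then give $\|\nabla\Psi\|_{S'(r\ge\rho)}\lesssim\|F_1\|_{S'}$. The factor $1+\tau$ is bounded on functions with spectrum in $J_2$. Replacing $u$ by $u+\Psi$, we may therefore assume
$$F_1\in L^1H^1,\qquad\|\nabla F_1\|_{S'(r\ge\rho)}\lesssim\mathcal M .$$

**The interior.** Let $\chi_1$ be a cutoff supported in $B$ and equal to $1$ on $\{r\le6\rho\}$, with $|\nabla\chi_1|\lesssim1$. Pairing the equation with $\chi_1^2u$ and using (1) gives
$$\|\nabla(\chi_1u)\|\lesssim\|u\|_B+\|F_1\|_{S'}+\|F_2\|\lesssim\rho^{1/2}\mathcal M.\tag{18}$$
If $\lambda\le1$, then $\rho=A$, and (1) and (18) give $\|u\|_{S(r\le6\rho)}\lesssim\mathcal M$. If $\lambda\ge1$, the same bound is the second case of (8).

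**The exterior.** Let $\chi_0$ be a fixed smooth function of $r/\rho$, equal to $1$ for $r\le4\rho$ and to $0$ for $r\ge5\rho$. Then
$$P\big((1-\chi_0)u\big)=(1-\chi_0)F_1+\big\{(1-\chi_0)F_2+[\Delta,\chi_0]u\big\}.$$
The term in braces is supported where $\omega\sim\rho^{-1}$. By (18), its norm is $O(\rho^{-1/2}\mathcal M)$. Proposition 8 gives $\|(1-\chi_0)u\|_S\lesssim\mathcal M$. This proves (17).

**Duality.** Take $F_1=0$ in (17) and use (3). This gives $\|GF_2\|_S\lesssim\rho^{1/2}\|F_2\|$. The same bound holds for $G^*=\mathcal CG\mathcal C$.

Now let $F$ be as in Proposition 3. Choose a real smooth $\gamma_2$ supported in $J_2$ and equal to $1$ on $J_1$. For $\Phi\in L^1L^2\cap L^2L^2$ supported in $B$,
$$|\langle GF,\Phi\rangle|=|\langle F,G^*\gamma_2(\tau)\Phi\rangle|\lesssim\rho^{1/2}\|F\|_{S'}\|\Phi\| .$$
Hence $\rho^{-1/2}\|GF\|_B\lesssim\|F\|_{S'}$. Inserting this in (17), with $F_1=F$ and $F_2=0$, gives $\|GF\|_S\lesssim\|F\|_{S'}$.

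This proves Proposition 3, and with it Theorems 2 and 1. ∎
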